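\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\SV}{\operatorname{SV}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PSL}{PSL_2(\mathbb R)}
\newcommand{\SLt}{\widetilde{SL_2}}

\begin{document}

\title{The Seifert volume of graph manifold $\Z$-homology $3$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every graph manifold $\Z$-homology $3$-sphere other than $S^3$ and $\Sigma(2,3,5)$ has positive Seifert volume, and hence a non-trivial representation in $\PSL$. The least volume which occurs is $2\pi^2/21$. It is attained by exactly three manifolds, and only finitely many have volume below any given bound. Consequently, the simplicial and Seifert volumes of a $\Z$-homology $3$-sphere both vanish if and only if it is a connected sum of Poincar\'e spheres.
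\end{abstract}

\maketitle

All $3$-manifolds below are compact, connected and oriented. A {\it $\Z$-homology $3$-sphere} is a closed $3$-manifold whose first integral homology group is zero.

The {\it Seifert volume} $\SV(M)$ of a closed $3$-manifold $M$ was introduced by Brooks and Goldman \cite{BG1}, \cite{BG2}. Each representation of $\pi_1(M)$ in the identity component of the isometry group of $\SLt$ has a volume. Only finitely many values occur, and $\SV(M)$ is the largest of their absolute values. A map $f: M \to N$ gives an inequality
\begin{equation} \label{degree}
\SV(M) \geq |\deg f| \, \SV(N).
\end{equation}
If $M$ is modelled on $\SLt$, then $\SV(M)$ is its geometric volume $4\pi^2\chi^2/|e|$, where $\chi$ is the Euler characteristic of the base orbifold and $e$ is the Euler number. (See \cite[Theorem 1.1]{DLW1} for these facts.) The Seifert volume can therefore be positive when the simplicial volume is zero.

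For other manifolds it is hard to decide whether $\SV(M) > 0$, since no representation is given in advance. Derbez, Liu and Wang ask how to find representations of non-zero volume on $M$ itself or, more weakly, on a finite cover of $M$ \cite[Question 1(1)]{DLW1}. The weak form has been answered, and it is known to differ from the strong one:
\begin{itemize}
\item Derbez and Wang showed that each non-geometric graph manifold has a finite cover of positive Seifert volume \cite{DW}. Derbez, Liu, Sun and Wang did the same for manifolds of positive simplicial volume \cite{DLSW}.

\vspace{.2cm} \item There are non-geometric graph manifolds of Seifert volume zero \cite[Theorem 1.7(1)]{DLW1}.

\vspace{.2cm} \item Derbez, Liu and Wang found a formula for the volume of a given representation of a graph manifold group, together with inequalities of Milnor--Wood type \cite{DLW2}. Their general existence theorem again requires a finite cover.

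\vspace{.2cm} \item Zentner proved that each $\Z$-homology $3$-sphere other than $S^3$ has an irreducible representation in $SL_2(\mathbb C)$ \cite{Ze}. On the other hand, Gao found infinitely many hyperbolic ones which are not L-spaces and have no non-trivial representation in $\PSL$ \cite{Gao}. Their Seifert volume is zero.
\end{itemize}

Here a {\it graph manifold} is an irreducible $3$-manifold all of whose JSJ pieces are Seifert fibred. A graph manifold $\Z$-homology $3$-sphere other than $S^3$ and the Poincar\'e sphere $\Sigma(2,3,5)$ is known to have a left-orderable fundamental group \cite{CLW} and a co-oriented taut foliation \cite{BB}. These results give actions on the line by homeomorphisms, but not by projective transformations, and so they leave the following question open.

\begin{que}
Which graph manifold $\Z$-homology $3$-spheres have a non-trivial representation in $\PSL$, and which have positive Seifert volume?
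\end{que}

We answer it with a sharp bound, whose statement involves two special manifolds. For $c \in \{1,5\}$, let $W_c$ be the splice of $\Sigma(2,3,7)$ and $\Sigma(2,3,c)$ along their fibres of multiplicities $7$ and $c$. Both are given the orientation of a singularity link, so for $c = 1$ the second knot is the right-handed trefoil in $S^3$. Each $W_c$ is a union of two trefoil exteriors.

\begin{thm} \label{positive}
Let $W$ be a graph manifold $\Z$-homology $3$-sphere other than $S^3$ and $\Sigma(2,3,5)$. Then
$$\SV(W) \geq \frac{2\pi^2}{21}.$$
Equality holds if and only if $W$ is, up to orientation, one of $\Sigma(2,3,7)$, $W_1$ and $W_5$.
\end{thm}

\begin{thm} \label{finite}
For each real number $V$, only finitely many graph manifold $\Z$-homology $3$-spheres have Seifert volume at most $V$.
\end{thm}

The examples of \cite{DLW1} and \cite{Gao} show that neither the homological hypothesis nor the restriction to graph manifolds can be removed from Theorem \ref{positive}.

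\begin{cor} \label{consequences}
$(1)$ A $\Z$-homology $3$-sphere has zero simplicial volume and zero Seifert volume if and only if it is a connected sum of $n \geq 0$ copies of $\Sigma(2,3,5)$, with arbitrary orientations.

$(2)$ A map from a closed $3$-manifold $M$ to a graph manifold $\Z$-homology $3$-sphere other than $S^3$ and $\Sigma(2,3,5)$ has degree at most $21\SV(M)/2\pi^2$ in absolute value.

$(3)$ For each $V$, only finitely many graph manifold $\Z$-homology $3$-spheres receive a map of non-zero degree from some closed $3$-manifold of Seifert volume at most $V$.
\end{cor}

\begin{proof}
By geometrisation and \cite{So}, the simplicial volume vanishes exactly when every prime summand is a graph manifold. A manifold maps with degree one to each of its summands, so one implication of (1) follows from \eqref{degree} and Theorem \ref{positive}. For the other, finite subgroups of $\PSL$ are cyclic. A free product of finite perfect groups therefore has no non-trivial representation in $\PSL$, nor in a central extension of it. Parts (2) and (3) follow from \eqref{degree} and the two theorems.
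\end{proof}

Boileau, Rubinstein and Wang proved that a fixed closed $3$-manifold dominates only finitely many $\Z$-homology $3$-spheres \cite{BRuW}. For graph manifold targets, part (3) makes this finiteness uniform over all domains of bounded Seifert volume.

\begin{cor}
For a graph manifold $\Z$-homology $3$-sphere $W$, the following are equivalent:

$(a)$ $\SV(W) > 0$;

$(b)$ $\pi_1(W)$ has a non-trivial representation in $\PSL$;

$(c)$ $\pi_1(W)$ is non-trivial and left-orderable;

$(d)$ $W$ is not an L-space.
\end{cor}

\begin{proof}
Each condition holds exactly when $W$ is neither $S^3$ nor $\Sigma(2,3,5)$. For (c) this is proved in \cite{CLW}, and for (d) in \cite{BB}. For (a) and (b) it follows from Theorem \ref{positive} and the proof of Corollary \ref{consequences}(1).
\end{proof}

The representations we construct are non-abelian on a few leaves of the JSJ tree and take values in a group of rotations everywhere else. Matching them along tori amounts to solving linear congruences whose coefficients are linking numbers. Representations with elliptic boundary holonomy have been glued, and their volumes added, by Khoi \cite{Kh} and by Derbez and Wang \cite{DW}. Culler and Dunfield recorded them by their boundary translation numbers \cite{CD}, as we do. What is new here is that in a $\Z$-homology $3$-sphere the congruences can always be solved, and solved with large volume when the manifold is complicated. Our representations may send the fibres of some pieces to the identity, so they do not settle the next question.

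\begin{que}
Does every graph manifold $\Z$-homology $3$-sphere other than $S^3$ and $\Sigma(2,3,5)$ carry a transversely projective taut foliation?
\end{que}

In \S \ref{sec: weights} we study how the pieces of a graph manifold $\Z$-homology $3$-sphere link one another, and in \S \ref{sec: blocks} we construct the representations and compute their volumes. The proofs of Theorems \ref{positive} and \ref{finite} occupy \S \ref{sec: positive} and \S \ref{sec: finite}.

\section{Weights and linking in graph manifold $\Z$-homology $3$-spheres} \label{sec: weights}

Let $W$ be a $\Z$-homology $3$-sphere. Every torus in $W$ separates it into two {\it $\Z$-homology solid tori}. If $Y$ is one of them, we write $Y^c$ for the other, and $\lambda_Y$ for a generator of the kernel of the surjection $H_1(\partial Y) \to H_1(Y) \cong \Z$. The classes $\lambda_Y$ and $\lambda_{Y^c}$ form a basis of $H_1(\partial Y)$. The Dehn filling $Y^c(\lambda_Y)$ is a $\Z$-homology $3$-sphere. There is a degree one map $W \to Y^c(\lambda_Y)$ which is the identity on $Y^c$ and induces the abelianisation on $\pi_1(Y)$. We say that it {\it pinches} $Y$.

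If $Y_1, Y_2$ are $\Z$-homology solid tori in $W$ with disjoint interiors, then $H_1(Y_1) \to H_1(Y_2^c)$ is multiplication by $\pm \lk(Y_1,Y_2)$ for an integer $\lk(Y_1,Y_2) \geq 0$. This integer is the absolute value of the linking number of generators of $H_1(Y_1)$ and $H_1(Y_2)$, so it is symmetric. We call $Y_1$ and $Y_2$ {\it linked} if it is non-zero. When $Y_1 \subset Y$ and $Y_2 \subset Y^c$, factoring through $H_1(Y)$ gives
\begin{equation} \label{product}
\lk(Y_1,Y_2) = \lk(Y_1,Y^c) \, \lk(Y,Y_2).
\end{equation}

Let $P \subset W$ be a Seifert fibred submanifold with non-empty boundary and regular fibre $h$. Its base is planar, because $W$ contains no Klein bottle and no non-separating torus. Removing neighbourhoods of the exceptional fibres of $P$ thus leaves a product $F \times S^1$ with $F$ planar. The components $Y_1, \ldots, Y_n$ of the closure of $W \setminus (F \times S^1)$ are the {\it branches} of $P$. The {\it weight} of $Y_k$ is the geometric intersection number $a_k = \Delta(h,\lambda_{Y_k}) \geq 0$. For a neighbourhood of an exceptional fibre, it is the multiplicity of that fibre.

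The first lemma belongs to the calculus of splice diagrams \cite{EN}.

\begin{lemma} \label{weights}
$(1)$ The weights are pairwise coprime. In particular, if one of them is $0$ then all the others are $1$.

$(2)$ For $i \neq j$ we have $\lk(Y_i,Y_j) = \prod_{k \neq i,j} a_k$.
\end{lemma}

\begin{proof}
The group $H_1(F \times S^1)$ is generated by $h$ and the boundary classes $\sigma_1, \ldots, \sigma_n$ of $F$, subject to $\sum \sigma_k = 0$. Up to sign, $\lambda_{Y_k} = a_k\sigma_k + c_k h$ for some integer $c_k$, and attaching $Y_k$ has the effect of killing this class. Killing $h$ in $H_1(W) = 0$ shows that $\bigoplus_k \Z/a_k$ is generated by $(1, \ldots, 1)$, which gives (1). The cokernel of $H_1(Y_i) \to H_1(Y_j^c)$ is obtained by killing $h$, $\sigma_i$ and the $\lambda_{Y_k}$ with $k \neq j$. It is therefore $\bigoplus_{k \neq i,j} \Z/a_k$, which gives (2).
\end{proof}

For the rest of this section, $W$ is a graph manifold which is not Seifert fibred. Its JSJ graph is a tree, and each piece has at least three branches. Call a branch of a piece {\it large} if it is bounded by a JSJ torus. The other branches have weight at least $2$. An {\it end piece} is a piece with connected boundary. Let $\Gamma(W)$ be the graph whose vertices are the end pieces, two of them being adjacent when they are linked.

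If $Y$ is one side of a JSJ torus, let $E(Y)$ be the set of end pieces $X \subset Y$ for which $H_1(X) \to H_1(Y)$ is non-zero. By \eqref{product} and Lemma \ref{weights}(2), if $Y_1, Y_2$ are two such sides with disjoint interiors and $X_i \in E(Y_i)$, then
\begin{equation} \label{multiple}
\lk(X_1,X_2) \hbox{ is the product of } \lk(Y_1,Y_2) \hbox{ and a positive integer.}
\end{equation}

\begin{lemma} \label{connected}
$(1)$ Each set $E(Y)$ is non-empty.

$(2)$ The graph $\Gamma(W)$ is connected and has at least two vertices.

$(3)$ If $W$ has only two end pieces $X, X'$ and $\lk(X,X') = 1$, then $W = X \cup X'$.
\end{lemma}

\begin{proof}
We prove (1) by induction on the number of pieces in $Y$. Let $P$ be the piece of $Y$ incident to $\partial Y$. If $P = Y$, then $Y \in E(Y)$. Otherwise choose a large branch $Y_1 \subset Y$ of $P$, of weight $0$ if possible. The other branches of $P$ which lie in $Y$ have non-zero weights. By Lemma \ref{weights}(2), the map $H_1(Y_1) \to H_1(Y)$ is non-zero, so $E(Y_1) \subset E(Y)$.

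For (2), let $T = \partial Y$ be a JSJ torus. By \eqref{multiple}, each member of $E(Y)$ is linked with each member of $E(Y^c)$. Hence $E(Y) \cup E(Y^c)$ lies in a single component $\Gamma_T$ of $\Gamma(W)$. If $Y_i, Y_j$ are linked large branches of a piece, then $E(Y_i) \subset E(Y_j^c)$, and so $\Gamma_{\partial Y_i} = \Gamma_{\partial Y_j}$. Now every piece has a large branch which is linked with all its other branches: take the branch of weight $0$ if there is one, and any large branch otherwise. Thus $\Gamma_T$ is the same for all boundary tori of a piece, and hence for all $T$. Since an end piece $X$ belongs to $E(X)$, part (2) follows.

In case (3) the JSJ tree is a path. Each piece other than $X$ and $X'$ has two boundary tori, and hence an exceptional fibre. The multiplicity of this fibre divides $\lk(X,X')$ by \eqref{product} and Lemma \ref{weights}(2). So there is no such piece.
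\end{proof}

\begin{lemma} \label{determined}
For each $N$, only finitely many $W$ have at most $N$ pieces and all weights at most $N$.
\end{lemma}

\begin{proof}
The exceptional fibres of a piece have distinct multiplicities, so the number of its branches is bounded. Use the notation of the proof of Lemma \ref{weights}, indexed so that $a_k \neq 0$ for $k \geq 2$. After changing the section $F$, we may assume that $0 \leq c_k < a_k$ for $k \geq 2$. The vanishing of $H_1(W)$ says that $\sum_k c_k \prod_{l \neq k} a_l = \pm 1$, which leaves at most two values for $c_1$. So there are finitely many possibilities for each piece together with the slopes $\lambda_{Y_k}$. These slopes determine the slopes $\lambda_{Y_k^c}$. Each gluing map matches two pairs of such slopes, which determines its isotopy class up to finitely many choices.
\end{proof}

\section{Representations and volumes of Seifert fibred $\Z$-homology solid tori} \label{sec: blocks}

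Let $G = \SLt$ be the universal cover of $\PSL$. It is contractible. For $p \in \mathbb H^2$, let $r \mapsto R_p(r)$ be the one-parameter subgroup of $G$ which lifts the rotation about $p$ through the angle $2\pi r$. The element $R_p(1)$ does not depend on $p$ and generates the centre. Fix a point $o$ and write $R = R_o$.

Identify $\PSL$ with the unit tangent bundle of $\mathbb H^2$, and let $\eta$ be the $1$-form on $G$ obtained by dividing the Levi-Civita connection form by $2\pi$. It is invariant under left multiplication by $G$ and right multiplication by $R(\R)$, and $R^*\eta = dr$. The standard volume form of $G$ is $\pm 4\pi^2 \eta \wedge d\eta$.

Let $W$ be a $\Z$-homology $3$-sphere. As $\pi_1(W)$ is perfect, its representations in the identity component $G \times_\Z \R$ of the isometry group of $\SLt$ take values in $G$. Given such a representation $\rho$, choose a smooth $\rho$-equivariant map $D: \widetilde W \to G$. The form $\alpha = D^*\eta$ descends to $W$. Put
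$$v(W,\rho) = \int_W \alpha \wedge d\alpha, \qquad \nu(W) = \max_\rho |v(W,\rho)|.$$
By definition, $\SV(W) = 4\pi^2\nu(W)$. The bound in Theorem \ref{positive} is thus $\nu(W) \geq \frac{1}{42}$. We begin with the classical case of the two theorems.

\begin{prop} \label{seifert case}
Theorems \ref{positive} and \ref{finite} hold among Seifert fibred $\Z$-homology $3$-spheres.
\end{prop}

\begin{proof}
Such a manifold $W$ is determined up to orientation by its pairwise coprime multiplicities $a_1, \ldots, a_n$, and $|e| = 1/\prod a_i$. If it is neither $S^3$ nor $\Sigma(2,3,5)$, its base orbifold is hyperbolic, so $\nu(W) = \chi^2 \prod a_i$. Now $|\chi| \prod a_i$ is a positive integer, and $|\chi| \geq \frac{1}{42}$ with equality only for $S^2(2,3,7)$. Hence $\nu(W) \geq \frac{1}{42}$, with equality exactly for $\Sigma(2,3,7)$. Moreover $\prod a_i \leq 42^2\nu(W)$.
\end{proof}

A {\it block} in $W$ is a Seifert fibred $\Z$-homology solid torus $X \subset W$ which is not a solid torus. End pieces are blocks. The base of a block is a disc with cone points of pairwise coprime orders $a_1 > a_2 > \cdots > a_n \geq 2$, where $n \geq 2$. Set
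$$A = a_1 \cdots a_n, \qquad L = A\Big(1 - \frac{1}{a_1} - \frac{1}{a_2}\Big).$$
Then $L$ is an integer and $L \geq A/6 \geq 1$. The block is a trefoil exterior exactly when $A = 6$, and in that case $L = 1$.

Choose the signs of $\lambda = \lambda_X$ and $\mu = \lambda_{X^c}$ so that $\lambda \cdot \mu = 1$ for the boundary orientation of $\partial X$. The pair $(\mu,\lambda)$ is then well defined up to a common sign. With a suitable orientation, the fibre is
$$h = A\mu + b\lambda, \qquad \hbox{and we set } s = \frac{b}{A}.$$
The integer $b$ is coprime to $A$, so it is non-zero. The filling $X(\mu)$ is Seifert fibred with multiplicities $a_1, \ldots, a_n, |b|$. Reversing the orientation of $W$ changes the sign of $b$.

Let $\varphi: H_1(\partial X) \to \R$ be a homomorphism, and put
$$x = \varphi(\mu), \qquad y = \varphi(\lambda), \qquad t = \varphi(h) = Ax + by.$$
We call $\varphi$ {\it admissible} if
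\begin{equation} \label{admissible}
0 < |y| < L \qquad \hbox{and} \qquad x + s\big(y - \sgn(y)L\big) \in \Z.
\end{equation}
The second condition says that $t$ is an integer congruent to $\sgn(y)\,bL$ modulo $A$. Admissibility is unaffected by replacing $\varphi$ by $-\varphi$, or $(\mu,\lambda)$ by $(-\mu,-\lambda)$, or $(\lambda,b)$ by $(-\lambda,-b)$. In particular it does not depend on the orientation of $W$.

We use the presentation
$$\pi_1(X) = \langle g_1, \ldots, g_n, h \mid h \hbox{ is central}, \; g_i^{a_i} = h^{c_i} \rangle,$$
in which $h$ and $h^* = g_1 \cdots g_n$ generate $\pi_1(\partial X)$. The next lemma is an explicit instance of the constructions in \cite{EHN} and \cite{JN}.

\begin{lemma} \label{extension}
$(1)$ If $\varphi$ is admissible, then $R \circ \varphi$ extends to a representation $\rho: \pi_1(X) \to G$ for which each $\rho(g_i)$ has the form $R_{p_i}(tc_i/a_i)$.

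$(2)$ If $A = 6$ and $R \circ \varphi$ extends to a representation of $\pi_1(X)$ with non-abelian image, then $\varphi$ is admissible.
\end{lemma}

\begin{proof}
In $H_1(X) \cong \Z$ we have $\mu = 1$, $h = A$ and $h^* = C$, where $C = \sum c_iA/a_i$. Orientations play no role in the lemma, so we may assume that $\lambda = Ah^* - Ch$. Comparing coefficients of $\lambda$ in this equation gives $bC \equiv -1 \pmod A$. Thus an integer $t$ satisfies $t \equiv bL \pmod A$ if and only if $tC \equiv A/a_1 + A/a_2 \pmod A$. Reducing modulo each $a_i$, this is equivalent to
\begin{equation} \label{angles}
tc_i/a_i \equiv 1/a_i \pmod \Z \;\hbox{ for } i = 1,2, \qquad tc_i/a_i \in \Z \;\hbox{ for } i \geq 3.
\end{equation}
Conjugation by a reflection fixing $o$ induces an automorphism of $G$ which replaces $R \circ \varphi$ by $R \circ (-\varphi)$. So in (1) we may assume that $y > 0$, and then \eqref{angles} holds.

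Put $\delta = y/A$, so that $0 < \delta < 1 - 1/a_1 - 1/a_2$. There is a hyperbolic triangle with vertices $p_1, p_2, o$ and respective angles $\pi/a_1$, $\pi/a_2$ and $\pi(1 - 1/a_1 - 1/a_2 - \delta)$. For one of its two orientations,
\begin{equation} \label{triangle}
R_{p_1}(1/a_1) \, R_{p_2}(1/a_2) = R(1/a_1 + 1/a_2 + \delta).
\end{equation}
Indeed, this holds in $\PSL$, as one sees by writing the rotations as products of reflections in the sides. It then holds in $G$ by continuity in $\delta$, since the triangle shrinks to $o$ as $\delta \to 0$. Let $p_i = o$ for $i \geq 3$, and define $\rho(h) = R(t)$ and $\rho(g_i) = R_{p_i}(tc_i/a_i)$. The relations are satisfied. By \eqref{angles} and \eqref{triangle}, $\rho(h^*) = R(tC/A + \delta)$. As $\varphi(h^*) = (Ct + y)/A$, this proves (1).

For (2), let $\rho$ be the extension. The centraliser of a non-central element of $G$ is abelian, so $\rho(h)$ is central and $t \in \Z$. The images of $g_1$ and $g_2$ in $\PSL$ are then rotations of orders $3$ and $2$ about distinct points $p_1, p_2$. After conjugating by a reflection if necessary, the first has angle $2\pi/3$. Then $\rho(g_i) = R_{p_i}(tc_i/a_i)$ and \eqref{angles} holds. The product of the two rotations is a product of reflections in lines through $p_1$ and $p_2$, which make angles $\pi/3$ and $\pi/2$ with the line $p_1p_2$. This product fixes $o$, so the two lines meet at $o$. Hence $p_1, p_2, o$ form a triangle as above, for some $\delta \in (0,\frac16)$. Now \eqref{triangle} gives $y = 6\delta \in (0,1)$.
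\end{proof}

Let $X_1, \ldots, X_m$ be blocks in $W$ with disjoint interiors. Shrink them slightly so that they are disjoint, and let $Z$ be the closure of their complement. We attach the subscript $i$ to the data of $X_i$. By the Mayer--Vietoris sequence, $H_1(Z)$ is freely generated by $\lambda_1, \ldots, \lambda_m$. Killing all of these except $\lambda_j$ gives $H_1(X_j^c)$. Hence
$$\mu_i = \sum_{j \neq i} w_{ij}\lambda_j \;\hbox{ in } H_1(Z), \qquad \hbox{where } |w_{ij}| = \lk(X_i,X_j),$$
and $w_{ij}$ depends only on $X_i$, $X_j$ and their bases. The intersection form vanishes on the kernel of $H_1(\partial Z) \to H_1(Z)$, which gives $w_{ij} = w_{ji}$. Changing the sign of $(\mu_i,\lambda_i)$ changes the signs of all the $w_{ij}$ with $j \neq i$.

A vector $(y_1, \ldots, y_m) \in \R^m$ defines a homomorphism $\varphi: H_1(Z) \to \R$ by $\varphi(\lambda_i) = y_i$. Its value on $\mu_i$ is $x_i = \sum_{j \neq i} w_{ij}y_j$. We call the vector a {\it solution} for $\{X_1, \ldots, X_m\}$ if $\varphi$ is admissible on every $\partial X_i$. Its {\it value} is
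\begin{equation} \label{value}
Q = \sum_i y_i(x_i + s_iy_i) = \sum_i \frac{t_iy_i}{A_i}.
\end{equation}
If no block of one family is linked with a block of another, then solutions for the two families combine to a solution for their union, and the values add.

For graph manifolds, the volume in the next proposition could also be computed from the formula of \cite{DLW2}. We give a direct argument, which applies to any $W$ and fixes the signs.

\begin{prop} \label{volume}
If a family of blocks in a $\Z$-homology $3$-sphere $W$ has a solution of value $Q$, then there is a representation $\rho: \pi_1(W) \to G$ with $v(W,\rho) = Q$. In particular, $\nu(W) \geq |Q|$.
\end{prop}

\begin{proof}
Define $\rho$ to be $R \circ \varphi$ on $\pi_1(Z)$, and extend it over each block by Lemma \ref{extension}(1) and van Kampen's theorem. The fibration of each block comes from a circle action, which we extend over a collar. Represent $\varphi$ by a closed $1$-form on $Z$ which is invariant under these actions near $\partial Z$. If $f$ is a primitive of this form on the universal cover of $Z$, then $D = R \circ f$ is equivariant. Over $Z$ we have $\alpha = df$, so $Z$ contributes nothing to $v(W,\rho)$.

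Fix a block $X$ and drop the subscript. Let $\xi$ generate its circle action, with period $1$, and let $\psi_r$ be the lifted flow on $\widetilde X$. Thus $\psi_1$ is the deck transformation $h$. We claim that $D$ extends equivariantly over $X$ in such a way that
\begin{equation} \label{flow}
D(\psi_r(u)) = D(u)R(tr).
\end{equation}
As $\rho(h) = R(t)$ is central, the flow $(u,g) \mapsto (\psi_r(u), gR(tr))$ descends to a circle action on the flat bundle $\widetilde X \times_\rho G$. What we need is an invariant section of this bundle, and one is already given near $\partial X$. The $i$th exceptional fibre has a lift on which $g_i$ acts as $\psi_{c_i/a_i}$. Choose $g \in G$ taking $o$ to $p_i$. Then $\rho(g_i)g = gR(tc_i/a_i)$, so we get an invariant section near this fibre by letting $D$ be equal to $g$ on an orthogonal meridian disc. The circle acts freely on the rest of $X$. There, invariant sections are sections of a bundle over a surface with contractible fibre $G$, so the extension exists.

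By \eqref{flow}, the form $\alpha$ is circle invariant on $X$ and $\alpha(\xi) = t$. Averaging a closed form with period $t$ on $h$ gives a closed invariant $1$-form $\beta$ on $X$ with $\beta(\xi) = t$. Put $\zeta = \alpha - \beta$. Both $\zeta$ and $d\zeta$ are annihilated by contraction with $\xi$, so $\zeta \wedge d\zeta = 0$. Therefore
$$\alpha \wedge d\alpha = \beta \wedge d\zeta = d(\alpha \wedge \beta).$$
On $\partial X$ both $\alpha$ and $\beta$ are closed. Their periods on $(\mu,\lambda)$ are $(x,y)$ and $(t/A,0)$ respectively. Since $\lambda \cdot \mu = 1$, Stokes' theorem gives $\int_X \alpha \wedge d\alpha = ty/A$. Summing over the blocks completes the proof.
\end{proof}

\section{Positivity of the Seifert volume of aspherical graph $\Z$-homology $3$-spheres} \label{sec: positive}

We first look for solutions on a single block. When that fails, we use a linked pair. Until the proof of Theorem \ref{positive}, $W$ is an arbitrary $\Z$-homology $3$-sphere.

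\begin{lemma} \label{one block}
Let $X$ be a block with $|b| \geq 2$ and $\{a_1,a_2,|b|\} \neq \{2,3,5\}$. Then $\{X\}$ has a solution with $|Q| \geq A|b|/42^2$ and $|Q| \geq \frac{1}{42}$. The last inequality is strict unless $\{a_1,a_2,|b|\} = \{2,3,7\}$.
\end{lemma}

\begin{proof}
The integers $a_1, a_2, |b|$ are pairwise coprime, so $\epsilon = 1 - 1/a_1 - 1/a_2 - 1/|b|$ is at least $\frac{1}{42}$, with equality only for $\{2,3,7\}$. Take $y = A\epsilon = L - 1/|s|$. As $x = 0$, condition \eqref{admissible} holds, and $|Q| = |s|y^2 = A|b|\epsilon^2$. The lemma follows, since $A|b|\epsilon$ is a positive integer.
\end{proof}

Call a block {\it small} if $|b| = 1$ or if $\{a_1,a_2,|b|\}$ is $\{2,3,5\}$ or $\{2,3,7\}$. In the last two cases $n = 2$, because $a_1$ and $a_2$ are the largest multiplicities. A small block with $A = 6$ has $|b| \in \{1,5,7\}$. A small block with $A > 6$ satisfies
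\begin{equation} \label{small}
L \geq 3, \qquad |s| \leq \tfrac{3}{10}, \qquad |s|L \geq \tfrac{3}{10}, \qquad |s|(L-1) < 1.
\end{equation}
Indeed, if $|b| = 1$ then $A \geq 10$ and $|s|L = 1 - 1/a_1 - 1/a_2$ lies in $[\frac{3}{10},1)$. Otherwise $(A,|b|,L)$ is one of $(10,3,3)$, $(15,2,7)$, $(14,3,5)$ and $(21,2,11)$. In particular, every small block has $|s| \leq \frac76$.

For a pair of blocks $X, X'$ we mark the data of $X'$ with primes, and write $w$ for $w_{12}$. We call the pair {\it exceptional} if $A = A' = 6$, $|w| = 1$, $bb' > 0$, and $\{|b|,|b'|\}$ is $\{7,1\}$ or $\{7,5\}$.

\begin{prop} \label{two blocks}
Let $X$ and $X'$ be linked blocks. Then one of $\{X\}$, $\{X'\}$ and $\{X,X'\}$ has a solution with $|Q| \geq \frac{1}{42}$. If the pair is not exceptional, the inequality can be taken to be strict.
\end{prop}

\begin{proof}
By Lemma \ref{one block} we may assume that both blocks are small and that the pair is not exceptional. Label the blocks so that either $A > 6$, or $A = A' = 6$ and $|b| \geq |b'|$. Orient $W$ so that $b > 0$, and then choose the sign of $(\mu',\lambda')$ so that $w > 0$.

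We seek a solution with $0 < y < L$ and $0 < y' < L'$ on the line
$$y' = s(L-y)/w.$$
On this line the integrality condition in \eqref{admissible} holds for $X$. For $X'$ it reads
$$B(y) := wy + s'y' \in s'L' + \Z.$$
The function $B$ is affine with slope $w - ss'/w$, and
$$Q = sLy + B(y)y'.$$

Suppose first that $A > 6$. By \eqref{small}, the slope of $B$ is at least $1 - \frac{3}{10} \cdot \frac76 > \frac12$. Hence some $y \in [1,3)$ has $B(y) \in s'L' + \Z$. Again by \eqref{small}, we have $y < L$ and $0 < y' \leq s(L-1) < 1 \leq L'$, so this is a solution. As $B(y) \geq 1 - \frac76$, its value is at least $\frac{3}{10} - \frac16 > \frac{1}{42}$.

Next suppose that $A = A' = 6$ and $w \geq 2$. Then $L = L' = 1$ and $B(1) = w$, and the slope of $B$ is at least $2 - \frac{49}{72} = \frac{95}{72}$. One of the numbers $w - \frac16$ and $w - \frac56$ lies in $s' + \Z$. The function $B$ takes this value at a point $y$ with $0 < 1 - y \leq \frac56 \cdot \frac{72}{95} = \frac{12}{19}$. Then $0 < y' < 1$, so we have a solution. As $B(y) > 0$, its value exceeds $sy \geq \frac{7}{114} > \frac{1}{42}$.

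Finally suppose that $A = A' = 6$ and $w = 1$. A pair $y, y' \in (0,1)$ is a solution exactly when $t = by + 6y'$ and $t' = 6y + b'y'$ are integers congruent modulo $6$ to $b$ and $b'$ respectively. There are ten non-exceptional pairs $(b,b')$, and the table gives a solution for each of them.
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
(b,b') & (y,y') & (t,t') & Q = (ty + t'y')/6 \\ \hline
(1,1) & (1,1)/7 & (1,1) & 1/21 \\
(1,-1) & (31,1)/37 & (1,5) & 6/37 \\
(5,1) & (1,25)/31 & (5,1) & 5/31 \\
(5,-1) & (35,5)/41 & (5,5) & 100/123 \\
(5,5) & (5,5)/11 & (5,5) & 25/33 \\
(5,-5) & (31,25)/61 & (5,1) & 30/61 \\
(7,-1) & (37,7)/43 & (7,5) & 49/43 \\
(7,-5) & (41,35)/71 & (7,1) & 161/213 \\
(7,7) & (7,7)/13 & (7,7) & 49/39 \\
(7,-7) & (79,7)/85 & (7,5) & 98/85
\end{array}$$
All of these values exceed $\frac{1}{42}$.
\end{proof}

A block with $A = 6$ is the exterior of the fibre of multiplicity $|b|$ in $X(\mu) \cong \Sigma(2,3,|b|)$, and the sign of $b$ records the orientation of $X(\mu)$. Thus, up to orientation, the union of an exceptional pair along their boundaries is $W_1$ or $W_5$. The sign of $w$ does not affect the result, since the trefoil is strongly invertible.

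\begin{lemma} \label{minimisers}
We have $\nu(W_1) = \nu(W_5) = \frac{1}{42}$.
\end{lemma}

\begin{proof}
Write $W_c = X \cup_T X'$ with $(b,b') = (7,c)$ and $w = 1$. Then $\mu = \lambda'$ and $\mu' = \lambda$, so the two fibres are $h = 6\mu + 7\lambda$ and $h' = c\mu + 6\lambda$. Pinching $X'$ or $X$ gives degree one maps to $\Sigma(2,3,7)$ and $\Sigma(2,3,c)$, whose invariants $\nu$ are $\frac{1}{42}$ and $0$. A representation which is abelian on one of the two blocks factors through one of these maps, and has the same volume as the induced representation. So it suffices to show that no $\rho: \pi_1(W_c) \to G$ is non-abelian on both blocks.

If $\rho$ were such a representation, then $\rho(h)$ and $\rho(h')$ would be central. The classes $h$ and $h'$ span a subgroup of finite index $|36 - 7c|$ in $\pi_1(T)$, so $\pi_1(T)$ has finite image in $\PSL$. After conjugation, $\rho$ therefore restricts to $R \circ \varphi$ on $\pi_1(T)$ for some $\varphi$. By Lemma \ref{extension}(2), $\varphi$ is admissible for both blocks. Thus $0 < |y|, |y'| < 1$, and
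$$t = 7y + 6y', \qquad t' = 6y + cy'$$
are integers. For $c = 5$ this system has determinant $-1$, which makes $y$ an integer, a contradiction.

For $c = 1$ we may assume that $y > 0$. Then $t \equiv 1$ and $t' \equiv \sgn(y')$ modulo $6$. If $y' > 0$, then $t' = 1$, so $0 < y < \frac16$ and $t = 6 - 29y$ lies in $(\frac76,6)$. If $y' < 0$, then $t' = 5$, so $\frac56 < y < 1$ and $t = 30 - 29y$ lies in $(1,\frac{35}{6})$. Neither interval contains an integer congruent to $1$ modulo $6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
By Proposition \ref{seifert case} we may assume that $W$ is not Seifert fibred. It has two linked end pieces by Lemma \ref{connected}(2), so $\nu(W) \geq \frac{1}{42}$ by Propositions \ref{volume} and \ref{two blocks}.

Suppose that equality holds. Then every edge of the connected graph $\Gamma(W)$ is an exceptional pair. So we can orient $W$ in such a way that every end piece has $A = 6$ and $b \in \{1,5,7\}$, and every edge joins a piece with $b = 7$ to a piece with $b \in \{1,5\}$.

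\begin{claim}
$\Gamma(W)$ has only two vertices.
\end{claim}

\begin{proof}
Otherwise some vertex $X_0$ has two neighbours $X_1$ and $X_2$. These are not linked, since $\Gamma(W)$ is bipartite. If $b_0 \neq 7$, then $b_1 = b_2 = 7$, and $(\frac17,\frac17)$ is a solution for $\{X_1,X_2\}$ of value $\frac{1}{21}$. If $b_0 = 7$, choose signs so that $w_{01} = w_{02} = 1$. Then $t_0 = 7y_0 + 6y_1 + 6y_2$, and $t_i = 6y_0 + b_iy_i$ for $i = 1,2$. The following vectors have $(t_0,t_1,t_2) = (7,b_1,b_2)$, and hence are solutions.
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
(b_1,b_2) & (y_0,y_1,y_2) & Q \\ \hline
(1,1) & (1,7,7)/13 & 7/26 \\
(1,5) & (25,31,151)/181 & 961/1086 \\
(5,5) & (25,7,7)/37 & 245/222
\end{array}$$
In each case Proposition \ref{volume} gives $\nu(W) > \frac{1}{42}$, a contradiction.
\end{proof}

By Lemma \ref{connected}(3), $W$ is now the union of an exceptional pair, so it is $W_1$ or $W_5$. Conversely, these manifolds attain the bound by Lemma \ref{minimisers}. They are not Seifert fibred and are not homeomorphic to each other, because the fibres of their two blocks have intersection numbers $29$ and $1$ respectively.
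\end{proof}

\section{Finiteness of graph $\Z$-homology $3$-spheres of bounded Seifert volume} \label{sec: finite}

The quadratic form \eqref{value} can be indefinite, so a large solution need not have a large value. The following lemma produces solutions for which no cancellation occurs.

\begin{lemma} \label{congruences}
Let $b, b'$ be non-zero integers. For $j \geq 1$, let $\theta_j, \theta_j'$ be real numbers and $p_j, q_j$ integers, with $|q_j| \geq 6$ and $|p_j| \to \infty$. Then there is $\epsilon > 0$ such that, for infinitely many $j$, some $k, k' \in (0,\frac16)$ satisfy
$$bk + q_jk' \in \theta_j + \Z, \qquad p_jk + b'k' \in \theta_j' + \Z, \qquad |k(bk + 2q_jk')| \geq \epsilon|q_j|.$$
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\theta_j$ converges in $\R/\Z$, to $\theta$ say, and along which either $|q_j| \to \infty$ or $q_j$ is a constant $q$. We choose a point $\kappa$ of the open square $(0,\frac16)^2$ as follows. In the first case, $\kappa = (\frac{1}{12},\frac{1}{12})$. In the second, the function $bk + qk'$ maps the square onto an open interval of length $(|b| + |q|)/6 > 1$. It is therefore congruent to $\theta$ along some open segment in the square. Since $b \neq 0$, the coordinate $k'$ is not constant on this segment, and so neither is $bk + 2qk'$. Let $\kappa$ be a point of the segment at which $bk + 2qk' \neq 0$.

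For large $j$, the matrix $M_j = \left(\begin{smallmatrix} b & q_j \\ p_j & b' \end{smallmatrix}\right)$ has inverse
$$M_j^{-1} = \frac{1}{bb' - p_jq_j} \begin{pmatrix} b' & -q_j \\ -p_j & b \end{pmatrix}.$$
All entries of $M_j^{-1}$ tend to $0$, except that in the second case the lower left entry is merely bounded. Choose a bounded sequence of vectors $r_j \in (\theta_j,\theta_j') - M_j\kappa + \Z^2$. In the second case, our choice of $\kappa$ allows us to make the first coordinate of $r_j$ tend to $0$. Then $(k,k') = \kappa + M_j^{-1}r_j$ satisfies the two congruences and converges to $\kappa$. In both cases, $k(bk + 2q_jk')/q_j$ has a non-zero limit.
\end{proof}

\begin{prop} \label{bounds}
For each $V$ there is a constant $N$ with the following properties. Let $W$ be a $\Z$-homology $3$-sphere with $\nu(W) \leq V$.

$(1)$ If $X$ and $X'$ are linked blocks in $W$, then $A$, $|b|$ and $\lk(X,X')$ are at most $N$.

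$(2)$ In a family of blocks of $W$ with disjoint interiors, each block is linked with at most $N$ others.
\end{prop}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $V$. By Lemma \ref{one block} and Proposition \ref{volume}, $|b|$ is bounded for every block.

Consider blocks $X', X_1, \ldots, X_m$ with disjoint interiors, where $m \geq 1$. Assume that the $X_i$ all have the same data $A, b, L$ and the same coefficient $w \neq 0$ with $X'$, and that $w_{ij}$ has the same value $u$ for all $i \neq j$. (Take $u = 0$ if $m = 1$.)

\begin{claim} \label{star}
If $u = 0$, then $m|w|A$ is bounded. If $u \neq 0$, then $m$ is bounded.
\end{claim}

\begin{proof}
Suppose that $u = 0$, and put $p = mwA$ and $q = wA'$. Let $y_i = Ak$ for all $i$ and $y' = A'k'$, where $k, k' \in (0,\frac16)$. Then $0 < y_i < L$ and $0 < y' < L'$. This vector is a solution exactly when
$$bk + qk' \in sL + \Z \qquad \hbox{and} \qquad pk + b'k' \in s'L' + \Z,$$
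and its value is
$$Q = mA\,k(bk + 2qk') + A'b'k'^2.$$
If $|p|$ were unbounded, there would be a sequence of such families, in manifolds with $\nu \leq V$, along which $b$ and $b'$ are constant and $|p| \to \infty$. Since $|q| \geq A' \geq 6$, Lemma \ref{congruences} would give infinitely many of them a solution with
$$|Q| \geq \epsilon\,mA|q| - A'|b'| = A'(\epsilon|p| - |b'|).$$
This tends to infinity, contrary to Proposition \ref{volume}.

Suppose that $u \neq 0$, and put $d = b + (m-1)uA$. As $b$ is bounded, we may assume that $m$ is so large that $|d| \geq 12$. Then some $k \in [\frac{1}{12},\frac16)$ has $dk \in sL + \Z$. Taking $y_i = Ak$ for all $i$ gives a solution for $\{X_1, \ldots, X_m\}$ with $|Q| = mA|d|k^2 \geq m/2$. Hence $m \leq 2V$.
\end{proof}

The case $m = 1$ of the claim proves (1). For (2), consider the blocks of the family which are linked with a given block $X'$. By (1), their data $A, b, L$, their coefficients with $X'$, and their coefficients with one another take boundedly many values. If there were enough of these blocks, the pigeonhole principle and Ramsey's theorem would give $m$ of them as in Claim \ref{star}, with $m$ as large as we please. Their number is therefore bounded.
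\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Fix $V$, and let $N$ be given by Proposition \ref{bounds}. In view of Proposition \ref{seifert case}, we need only consider graph manifold $\Z$-homology $3$-spheres $W$ with $\nu(W) \leq V$ which are not Seifert fibred. By Lemma \ref{determined}, it suffices to bound their weights and the number of their pieces in terms of $V$.

\begin{claim}
The number of pieces of $W$ is bounded.
\end{claim}

\begin{proof}
The graph $\Gamma(W)$ is connected, and its valences are at most $N$. Suppose that it contains a geodesic path $X_0, X_1, \ldots, X_{3r}$. For $0 \leq i < r$, Proposition \ref{two blocks} gives a solution with $|Q| \geq \frac{1}{42}$ for a subfamily of $\{X_{3i},X_{3i+1}\}$. Blocks from different pairs are not linked, and at least half of the $r$ values have the same sign. Combining those solutions shows that $V \geq r/84$. Thus $\Gamma(W)$ has bounded diameter, and so the JSJ tree has a bounded number of leaves.

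Now consider a chain of $r$ consecutive pieces, each with exactly two boundary tori. Let $Y_1$ and $Y_2$ be the two $\Z$-homology solid tori complementary to the chain. Each piece of the chain has an exceptional fibre, so $\lk(Y_1,Y_2) \geq 2^r$ by \eqref{product} and Lemma \ref{weights}(2). Choose $X_i \in E(Y_i)$ by Lemma \ref{connected}(1). Then $2^r \leq \lk(X_1,X_2) \leq N$ by \eqref{multiple} and Proposition \ref{bounds}(1). A tree with boundedly many leaves, in which chains of bivalent vertices have bounded length, has bounded size.
\end{proof}

\begin{claim}
Every weight $a \geq 2$ of a piece $P$ of $W$ satisfies $a \leq N$.
\end{claim}

\begin{proof}
If $P$ is an end piece, its weights are $a_1, \ldots, a_n$ and $|b|$. It is linked with another end piece, so Proposition \ref{bounds}(1) applies.

Suppose that $P$ is not an end piece, and let $Y$ be its branch of weight $a$. By Lemma \ref{weights}(1), no weight of $P$ is zero. If $P$ has two large branches $Y_1, Y_2$ different from $Y$, choose $X_i \in E(Y_i)$. By Lemma \ref{weights}(2) and \eqref{multiple}, $\lk(X_1,X_2)$ is a non-zero multiple of $a$, and so $a \leq N$.

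Otherwise $Y$ is large and $P$ has exactly one other large branch $Y_1$. Since $P$ has at least three branches, it has an exceptional fibre. Pinching $Y$ gives a $\Z$-homology $3$-sphere $W' = P(\lambda_Y) \cup Y_1$, and $\nu(W') \leq V$ by \eqref{degree}. The fibration of $P$ extends to $P(\lambda_Y)$ with a further exceptional fibre, of multiplicity $a$. Thus $P(\lambda_Y)$ is a block of $W'$ whose invariant $A$ is a multiple of $a$. It is linked with every member of $E(Y_1)$. Proposition \ref{bounds}(1), applied to $W'$, gives $a \leq N$.
\end{proof}

The two claims and Lemma \ref{determined} complete the proof.
\end{proof}

\end{document}
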